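\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\adj}{adj}

\title{Real birational implicitization by evaluation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Boege and Solus showed that the image of a semialgebraic set under a birational map with positive denominators is described by substituting the inverse map into the constraints and taking numerators. Their proof moves ideals, cones and monoids between localized rings and concludes with the Positivstellensatz. We give a short proof which uses only the evaluation of rational functions at a point. It applies to finite and infinite systems of constraints alike, and over every ordered field. We also include a direct proof of their companion theorem on vanishing ideals.
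\end{abstract}

\maketitle

\section{Introduction}

A parametric statistical model is the image $\M=\alpha(\check\M)$ of a parameter space. In algebraic statistics, $\check\M$ is given by polynomial constraints and $\alpha$ is a rational map. To test whether a distribution belongs to the model, or whether two models agree, one wants polynomial constraints for $\M$ too. Finding them is the \emph{implicitization problem}. Elimination theory supplies the equations \cite[Chapter~3]{CLO}, but not the inequalities.

Boege and Solus \cite[Theorem~3.10]{BS} solved this problem when $\alpha$ has a rational inverse $\beta$ on the ambient space and the denominators involved are positive. One substitutes $\beta$ into each constraint on $\check\M$, keeps the numerator, and requires the denominators to be positive. A short computation shows that $\M$ satisfies the resulting constraints. The work in \cite{BS} goes into showing that no other point does. There, the Positivstellensatz provides a certificate on $\check\M$ for the pullback of each polynomial which is positive on $\M$. Three transfer lemmas, for ideals, cones and monoids \cite[Lemmas~3.4, 3.6 and~3.7]{BS}, carry the certificate to the model space. Finally, each point outside $\M$ is excluded by applying this to the squared distance from that point. We know of no other earlier proof of the general statement.

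In this paper we prove the theorem without certificates or transfer lemmas. Its hypothesis of \emph{fullness} says that the pullback of a denominator is a quotient of denominators, and this holds in both directions. Hence $\alpha$ and $\beta$ are mutually inverse bijections between the two regions where the denominators are positive (Lemma~\ref{lem:points}). A point $x$ which satisfies the new constraints is then the image of the admissible parameter $\beta(x)$, and the theorem follows (Theorem~\ref{thm:main}).

The ingredients are not new. That an isomorphism of coordinate rings induces a bijection of points is classical \cite[Proposition~I.3.5]{Har}. The use of fullness to control signs on $\M$ is the first step of the proof in \cite{BS}. Proving membership by recovering the parameter is also familiar for particular models. The closest instance we know is the description of Lyapunov models by missing-edge relations, due to Am\'endola, Boege, Hollering and Misra \cite[Theorem~2.6]{ABHM}. For structural equation models, a version for generic points goes back to van Ommen and Mooij \cite{OM}; see also \cite[Section~2.1]{OD}. Solus \cite[Theorem~10]{Sol} uses a rational inverse to produce equations which vanish on a generically identifiable model. Our contribution is the observation that fullness makes parameter recovery work at every point in question, so that no real algebra is needed.

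Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:main} contains the proof, which relies on no cited result, followed by the formula for the vanishing ideal (Theorem~\ref{thm:ideal}). Section~\ref{sec:models} illustrates the argument on a Gaussian model, and Section~\ref{sec:discussion} records some extensions.

\section{Preliminaries}\label{sec:prelim}

We use the terminology of \cite{BS}. Let $A=\R[X_1,\dots,X_n]$. A \emph{monoid} in $A$ is a multiplicatively closed subset $S$ with $1\in S$ and $0\notin S$. We write
\[
 S^{-1}A=\{a/s : a\in A,\ s\in S\},\qquad S^{\pm}=\{s'/s : s,s'\in S\}.
\]
A \emph{numerator} of $g\in S^{-1}A$ is a polynomial $a$ such that $g=a/s$ for some $s\in S$. The symbol $\num g$ denotes an arbitrary choice of numerator. The \emph{saturation} of an ideal $\mathscr I\subseteq A$ is
\[
 \mathscr I:S=\{a\in A : sa\in\mathscr I\text{ for some }s\in S\}=A\cap S^{-1}\mathscr I .
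\]

If no element of $S$ vanishes at $x\in\R^n$, then evaluation $a/s\mapsto a(x)/s(x)$ is an $\R$-algebra homomorphism $S^{-1}A\to\R$. This applies in particular on the \emph{positive region}
\[
 P(S)=\{x\in\R^n : s(x)>0\text{ for all }s\in S\}.
\]
Membership in $P(S)$ can be tested on generators of $S$, and every element of $S^{\pm}$ is positive on $P(S)$.

\section{Birational implicitization}\label{sec:main}

\subsection{Affine birational isomorphisms}

Let $A=\R[X_1,\dots,X_n]$ and $\check A=\R[T_1,\dots,T_n]$, with monoids $S\subseteq A$ and $\check S\subseteq\check A$. A check marks objects on the parameter side. The following combines \cite[Definitions~3.1 and~3.8]{BS}.

\begin{definition}\label{def:iso}
An \emph{affine birational isomorphism} is a pair of mutually inverse $\R$-algebra isomorphisms
\[
 \phi\colon S^{-1}A\to\check S^{-1}\check A,\qquad
 \psi\colon\check S^{-1}\check A\to S^{-1}A
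\]
which is \emph{full}, meaning that $\phi(S^{\pm})=\check S^{\pm}$, or equivalently $\psi(\check S^{\pm})=S^{\pm}$. It is \emph{induced by} the rational map $\alpha$ if $\phi$ is the pullback along $\alpha$, that is, if $\alpha=(\phi(X_1),\dots,\phi(X_n))$.
\end{definition}

Fix such data for the rest of this section, and put $\beta=(\psi(T_1),\dots,\psi(T_n))$. Then $\alpha$ is defined on $P(\check S)$ and $\beta$ is defined on $P(S)$.

\subsection{Transferring points}

The proof needs one lemma.

\begin{lemma}\label{lem:points}
The map $\alpha$ is a bijection $P(\check S)\to P(S)$ with inverse $\beta$. Moreover, for all $x\in P(S)$ and $g\in\check S^{-1}\check A$,
\begin{equation}\label{eq:eval}
 \psi(g)(x)=g(\beta(x)).
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in P(S)$. Equation \eqref{eq:eval} holds for polynomials $g$, because both sides are $\R$-algebra homomorphisms $\check A\to\R$ which agree on the variables. For $\check s\in\check S$, fullness gives $\psi(\check s)\in S^{\pm}$, and therefore
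\[
 \check s(\beta(x))=\psi(\check s)(x)>0 .
\]
Thus $\beta(x)\in P(\check S)$, and \eqref{eq:eval} extends to fractions $g=\check a/\check s$ by division. Taking $g=\phi(X_i)$ for $i=1,\dots,n$ gives $x=\alpha(\beta(x))$.

Definition~\ref{def:iso} is symmetric in $\phi$ and $\psi$. So the same argument shows that every $t\in P(\check S)$ satisfies $\alpha(t)\in P(S)$ and $t=\beta(\alpha(t))$.
\end{proof}

\subsection{The implicit description}

The next statement is \cite[Theorem~3.10]{BS}, without its assumption that $\check\M$ is non-empty.

\begin{theorem}\label{thm:main}
Let $(\phi,\psi)$ be an affine birational isomorphism induced by $\alpha$. Let $(s_\ell)_{\ell\in L}$ generate $S$ and let $(\check s_\ell)_{\ell\in L}$ generate $\check S$. Given families $(\check f_i)_{i\in I}$, $(\check p_j)_{j\in J}$ and $(\check u_k)_{k\in K}$ in $\check A$, put
\[
 \check\M=\{t\in\R^n : \check f_i(t)=0,\ \check p_j(t)\ge0,\ \check u_k(t)\ne0,\ \check s_\ell(t)>0\text{ for all }i,j,k,\ell\}.
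\]
Choose numerators $f_i=\num\psi(\check f_i)$, $p_j=\num\psi(\check p_j)$ and $u_k=\num\psi(\check u_k)$. Then
\begin{equation}\label{eq:image}\tag{$*$}
 \alpha(\check\M)=\{x\in\R^n : f_i(x)=0,\ p_j(x)\ge0,\ u_k(x)\ne0,\ s_\ell(x)>0\text{ for all }i,j,k,\ell\}.
\end{equation}
The index sets are arbitrary. When they are finite, so is this description.
\end{theorem}

\begin{proof}
Since $\check\M\subseteq P(\check S)$, Lemma~\ref{lem:points} gives
\[
 \alpha(\check\M)=\{x\in P(S) : \beta(x)\in\check\M\}.
\]
The condition $x\in P(S)$ says that all $s_\ell(x)>0$. Fix such a point $x$. By the lemma, all $\check s_\ell(\beta(x))>0$. If $\check a\in\check A$ and $\psi(\check a)=a/s$ with $a\in A$ and $s\in S$, then \eqref{eq:eval} gives
\begin{equation}\label{eq:sign}
 a(x)=s(x)\,\check a(\beta(x)),\qquad\text{where } s(x)>0 .
\end{equation}
So $f_i,p_j,u_k$ have the same signs at $x$ (negative, zero or positive) as $\check f_i,\check p_j,\check u_k$ have at $\beta(x)$. Hence $\beta(x)\in\check\M$ if and only if $f_i(x)=0$, $p_j(x)\ge0$ and $u_k(x)\ne0$ for all $i,j,k$.
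\end{proof}

This completes the proof of the main theorem. Nothing below is needed for it.

\begin{remark}
Infinite index sets are also allowed in \cite[Theorem~3.10]{BS}, but the certificate used in its proof need not exist for them. Take $n=1$, $S=\check S=\{1\}$, $\alpha=\mathrm{id}$, and only the constraints $\check p_j=T^2(T-j)\ge0$ for $j=1,2,\dots$. Then $\check\M=\{0\}$, and $1-T$ is positive on $\check\M$. A certificate would be an identity $(1-T)p=q+1$, where $p$ and $q$ are built from squares and the $\check p_j$ by finitely many additions and multiplications. At a large real number, the left side is at most $0$ and the right side is at least $1$, so there is no such identity. The proof above covers the theorem in its stated generality.
\end{remark}

\subsection{The vanishing ideal}

For completeness we also prove \cite[Theorem~3.11]{BS}, whose precursor is \cite[Lemma~4.8]{BKMS}. Here we follow the idea of \cite{BS}, but do not need a separate transfer lemma.

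\begin{theorem}\label{thm:ideal}
Let $\check\M\subseteq\R^n$ be a set whose vanishing ideal $\check{\mathscr I}=\langle\check f_i : i\in I\rangle$ satisfies $\check{\mathscr I}:\check S=\check{\mathscr I}$. Let $\M$ be the image of those points of $\check\M$ at which $\alpha$ is defined. Then $\M$ has vanishing ideal $\mathscr J:S$, where $\mathscr J=\langle\num\psi(\check f_i) : i\in I\rangle$.
\end{theorem}

\begin{proof}
Let $d$ be the least common denominator of the coordinates of $\alpha$, so that $\alpha$ is defined exactly where $d\ne0$. It divides an element of $\check S$ and is therefore a unit of $\check S^{-1}\check A$. Given $F\in A$, choose $m$ so large that $b=d^m\phi(F)$ is a polynomial divisible by $d$. Then $b$ vanishes where $d=0$ and equals $d^m\cdot(F\circ\alpha)$ elsewhere. Hence
\[
 F|_{\M}=0
 \iff b\in\check{\mathscr I}
 \iff \phi(F)\in\check S^{-1}\check{\mathscr I}
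 \iff F\in S^{-1}\mathscr J .
\]
The second equivalence uses $\check{\mathscr I}:\check S=\check{\mathscr I}$. The third follows by applying $\psi$, since each $\psi(\check f_i)$ is a unit multiple of its numerator.
\end{proof}

The hypothesis holds if $\check{\mathscr I}$ is prime and disjoint from $\check S$, which is the case treated in \cite{BS}. It also holds if no element of $\check S$ has a zero on $\check\M$, and thus for every parameter space in Theorem~\ref{thm:main}.

\section{An ambirational statistical model}\label{sec:models}

Boege and Solus call a model \emph{ambirational} if its parametrization induces an affine birational isomorphism and no element of $\check S$ has a zero on its parameter space. We revisit one of their examples \cite[Section~4.1]{BS} to show what the objects in the proof look like.

\begin{example}[Gaussian $\mathrm{MTP}_2$ graphical models]
On symmetric $m\times m$ matrices, let $\alpha(K)=K^{-1}$ and $\beta(\Sigma)=\Sigma^{-1}$. Let $\det K$ generate $\check S$ and let $\det\Sigma$ generate $S$. Fullness follows from $\psi(\det K)=1/\det\Sigma$. Lemma~\ref{lem:points} says that inversion permutes the symmetric matrices of positive determinant.

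Given a graph on $\{1,\dots,m\}$, let $\check\M$ consist of the positive definite $K$ with $K_{ij}\le0$ on edges and $K_{ij}=0$ on non-edges $i\ne j$. Positive definiteness can be imposed by the infinite system $v^{\mathsf T}Kv>0$, $v\ne0$, where each strict inequality is a weak inequality together with an inequation. Since $\beta(\Sigma)=\adj(\Sigma)/\det\Sigma$, Theorem~\ref{thm:main} replaces $K$ by $\adj(\Sigma)$ in these linear constraints and adds $\det\Sigma>0$. The model thus consists of the positive definite $\Sigma$ with $\adj(\Sigma)_{ij}\le0$ on edges and $\adj(\Sigma)_{ij}=0$ on non-edges. For the path with edges $12$ and $23$, these conditions read
\[
 \sigma_{13}\sigma_{23}\le\sigma_{12}\sigma_{33},\qquad
 \sigma_{12}\sigma_{13}\le\sigma_{11}\sigma_{23},\qquad
 \sigma_{12}\sigma_{23}=\sigma_{13}\sigma_{22}.
\]
\end{example}

\section{Extensions and discussion}\label{sec:discussion}

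\subsection{Sign conditions and ordered fields}

Equation \eqref{eq:sign} treats each polynomial separately. So if a subset of $P(\check S)$ is defined by any Boolean combination of sign conditions, then its image is defined inside $P(S)$ by the same combination of conditions on the numerators. This covers every semialgebraic subset of $P(\check S)$. Moreover, the proofs use only that $\R$ is an ordered field. They remain valid over any other ordered field, such as $\mathbb Q$.

\subsection{The role of fullness}

Formula \eqref{eq:image} can fail without fullness. If $n=1$, $\alpha=\mathrm{id}$, and $\check S$ and $S$ are generated by $T$ and $X^2$ respectively, then $P(\check S)=(0,\infty)$ while $P(S)=\R\setminus\{0\}$. Boege and Solus obtain fullness by enlarging the monoids \cite[Lemmas~3.2 and~3.3]{BS}. One can instead multiply each numerator by its denominator. Write $D(S)$ for the set of points at which no element of $S$ vanishes.

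\begin{proposition}
Let $\phi$ and $\psi$ be as in Definition~\ref{def:iso}, but not necessarily full. Then $\alpha$ is a bijection $D(\check S)\to D(S)$ with inverse $\beta$. If $\check a\in\check A$ and $\psi(\check a)=a/s$ with $a\in A$ and $s\in S$, then $(sa)(x)$ and $\check a(\beta(x))$ have the same sign for all $x\in D(S)$.
\end{proposition}

\begin{proof}
In Lemma~\ref{lem:points}, fullness served only to show that $\psi(\check s)(x)>0$, and likewise for $\phi$. For $x\in D(S)$ we have instead $\psi(\check s)(x)\ne0$, because $\psi(\check s)$ is a unit of $S^{-1}A$. The same holds for $\phi$, so that proof goes through with $D$ in place of $P$. Then \eqref{eq:eval} gives $(sa)(x)=s(x)^2\,\check a(\beta(x))$.
\end{proof}

Thus any description of a subset of $D(\check S)$ by sign conditions yields a description of its image inside $D(S)$, with no positivity to verify.

\end{document}
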